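# Secrecy Capacity Regions of Gaussian Multicast Channels with Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine secrecy capacity regions for Gaussian channels in which several transmitters multicast independent messages while an eavesdropper listens. For two transmitters and an eavesdropper at least 20 dB weaker than the receivers, we find the region at *all* powers, both for the degraded channel and for the channel with separate bands. Gaussian codebooks with coordinated power variation are optimal, and at low power constant-power codebooks are not. For any numbers of transmitters, receivers and antennas, we derive an outer bound that is tight under explicit gain conditions in two settings: non-degraded channels with very strong interference, and degraded multi-antenna channels with unordered receivers. For symmetric channels with separate bands, we find the sum capacity at all powers whenever the eavesdropper is no stronger than the receivers.

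## I. Introduction

This paper concerns the secure multicast problem of ZivariFard, Bloch and Nosratinia [1], in which independent transmitters must deliver their messages to every receiver and hide them from an eavesdropper. The inner and outer bounds of [1] meet for certain switch channels. Our aim is to find the capacity region for Gaussian channels.

The difficulty lies in the converse. Each transmitter masks the others, so secrecy improves when the sum seen by the eavesdropper has low entropy. Structured codes can make that entropy small, and at high power they outperform Gaussian codes on generic single-antenna channels [2]. An exact converse must show that whatever structure gains at the eavesdropper is lost at a receiver.

We prove two statements of this kind. Section IV assigns to each transmitter one number that bounds both its saving in leakage and its loss at every sufficiently strong receiver. This gives a general outer bound and two families of exact regions. At low power the optimization is not concave even over Gaussian inputs, and those formulas fail. Section V therefore replaces an arbitrary code by a mixture of Gaussian codes, spending the power tied up in non-Gaussian structure on short bursts.

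We do not solve the general Gaussian problem. In particular, strong eavesdroppers remain open, as does the full low-power region when the eavesdropper is within 20 dB of the receivers.

The closest earlier work is the following. Tekin and Yener introduced the Gaussian multiple-access and two-way wiretap channels, gave inner bounds, and found the sum capacity of the degraded scalar channel [3], [4]. For weak eavesdroppers, Ekrem and Ulukus [5] bounded the individual rates to within half a bit, and did the same for the whole region when the legitimate links are orthogonal. Tang *et al.* [6] obtained a related bound for a helping interferer. Theorems 3 and 4 close the half-bit gap in the regimes they cover. The coding scheme is known [1], [3], [7], and our contribution is the converses. They build on the score projections of Stam and Blachman [8], the variance decomposition of Madiman and Barron [9], and Brown's idea of removing the linear Hermite term [10].

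## II. Preliminaries

Logarithms are natural. Put $\gamma(x)=\frac12\log(1+x)$ and $\mathsf C(A)=\frac12\log\det(I+AA^{\mathsf T})$. For random vectors, $\langle U,V\rangle=\mathbb E[U\cdot V]$ and $\|U\|^2=\langle U,U\rangle$. For $S\subseteq[K]=\{1,\dots,K\}$ and $r\in\mathbb R^K$, write $r_S=\sum_{k\in S}r_k$. For inputs and messages, the subscript $S$ denotes a subtuple.

There are $K$ transmitters with real vector inputs $X=(X_1,\dots,X_K)$. Finitely many receivers and one eavesdropper observe
$$Y_j=H_jX+N_j,\qquad Z=GX+N,$$
with standard Gaussian noises that are independent over time. The columns belonging to the transmitters in $S$ form $H_{j,S}$ and $G_S$. Define
$$C_j(S)=\mathsf C(H_{j,S}),\qquad L(S)=\mathsf C(G)-\mathsf C(G_{S^c}).$$

**Definition 1.** A code of length $n$ and rate $R$ has independent uniform messages $W_k$ with at least $e^{nR_k}$ values, independent stochastic encoders satisfying
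$$\frac1n\sum_{i=1}^n\mathbb E[X_{k,i}X_{k,i}^{\mathsf T}]\preceq I,\tag{1}$$
and a decoder for $W=(W_1,\dots,W_K)$ at every receiver.

Other power or covariance constraints can be absorbed into the gains.

**Definition 2.** A rate is achievable under weak secrecy if some sequence of codes has vanishing error probability and $\mathbb I(W;Z^n)/n\to0$. Strong secrecy requires $\mathbb I(W;Z^n)\to0$. The secrecy capacity region is the closure of the achievable set.

All our converses assume only weak secrecy, and all our inner bounds achieve strong secrecy.

**Definition 3.** A nonzero matrix $H$ *dominates* a matrix $A$ with the same number of columns if
$$A^{\mathsf T}A\preceq\frac{\lambda}{1+\lambda}H^{\mathsf T}H,$$
where $\lambda$ is the least nonzero eigenvalue of $H^{\mathsf T}H$.

For single columns, it suffices that $|A|^2\le|H|^2-1$.

We use the following standard consequence of the Hermite expansion [11]. Let $N,N'$ be jointly Gaussian standard vectors with cross-covariance $Q$. If $\mathbb Ef(N)=0$, then
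$$\|\mathbb E[f(N)\mid N']\|\le\|Q\|_{\rm op}\|f(N)\|.\tag{2}$$
If $Q=rI$ and $f$ is also orthogonal to all linear functions, the factor improves to $r^2$.

## III. Achievable Rate Region

**Theorem 1.** A rate $R\ge0$ is achievable if there is $r\in\mathbb R^K$ such that, for all $j$ and all nonempty $S$,
$$r_S>L(S),\qquad R_S+r_S<C_j(S).\tag{3}$$

Here $r_k$ is the rate of a dummy message. Appendix A gives the usual resolvability proof.

## IV. A General Outer Bound

We begin with the lemma that links leakage to decodable rate. A single vector $\varepsilon$ serves every subset and every receiver, so the receivers need not be ordered.

**Lemma 1.** Let $X_1^n,\dots,X_K^n$ be independent and satisfy (1). There is $\varepsilon\in\mathbb R^K$ such that, for every nonempty $S$ and every $H$ that dominates $G_S$,
$$\mathbb I(X_S^n;Z^n)\ge nL(S)-\varepsilon_S,\qquad \mathbb I(X_S^n;HX_S^n+N^n)\le n\mathsf C(H)-\varepsilon_S.$$

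The proof is in Appendix B.

**Theorem 2.** If $R$ is achievable, there is $r\in\mathbb R^K$ such that
$$r_S\ge L(S)\quad\text{for all }S,\tag{4}$$
$$R_S+r_S\le C_j(S)\quad\text{whenever }H_{j,S}\text{ dominates }G_S.\tag{5}$$

*Proof.* Drop the superscript $n$ and put $\hat r_k=\mathbb I(X_k;Z\mid W,X_1,\dots,X_{k-1})$. The inputs are independent given $W$, so conditioning on further inputs increases these terms. The chain rule gives
$$\mathbb I(X_S;Z\mid W)\le\hat r_S\le\mathbb I(X_S;Z\mid W,X_{S^c}).$$
The first inequality and secrecy imply
$$\hat r_S\ge\mathbb I(X_S;Z)-o(n).\tag{6}$$

Suppose $G_S^{\mathsf T}G_S\preceq H_{j,S}^{\mathsf T}H_{j,S}$. Then $Z$ is a degraded version of $Y_j$ given $X_{S^c}$, so $\hat r_S\le\mathbb I(X_S;Y_j\mid W,X_{S^c})$. Fano's inequality gives $nR_S\le\mathbb I(W_S;Y_j\mid W_{S^c},X_{S^c})+o(n)$. Adding these,
$$nR_S+\hat r_S\le\mathbb I(X_S;H_{j,S}X_S+N_j)+o(n).\tag{7}$$

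By Lemma 1, $r=(\hat r+\varepsilon)/n$ satisfies (4) and (5) up to $o(1)$. The set of right-hand sides for which a finite linear system is feasible is closed, so the exact system is feasible. ∎

**Theorem 3.**

(a) If $H_{j,S}$ dominates $G_S$ for every $j$ and nonempty $S$, the secrecy capacity region is the set of $R\ge0$ for which (4)–(5) are feasible.

(b) Suppose each $k$ has a receiver $j(k)$ such that $H_{j(k),\{k\}}$ dominates $G_{\{k\}}$. Put $C^{(k)}=C_{j(k)}(\{k\})$, and suppose $C_j(S)\ge\sum_{k\in S}C^{(k)}$ for all $j,S$. Then the region is
$$\Big\{R\ge0:\ R_S\le\sum_{k\in S}C^{(k)}-L(S)\ \text{ for all }S\Big\}.$$

*Proof.* The converses follow from Theorem 2. In both cases, every claimed rate satisfies the non-strict form of (3). In (b), take $r_k=C^{(k)}-R_k$.

By convexity, it remains to exhibit one strict solution. Put $r_k^0=L([k])-L([k-1])$. The chain rule argument above, applied to Gaussian inputs, gives $L(S)\le r^0_S\le\mathsf C(G_S)$. Domination implies $\mathsf C(G_S)<C_j(S)$ in (a), and $r_k^0<C^{(k)}$ in (b). Hence $R_k=\eta$ and $r_k=r_k^0+\eta$ satisfy (3) for small $\eta>0$. ∎

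*Example (Degraded Multi-Antenna Model).* Suppose $G^{\mathsf T}G\preceq(1-\epsilon)H_j^{\mathsf T}H_j$ for all $j$, and every receiver hears every transmitter. Part (a) applies once all nonzero eigenvalues of the matrices $H_{j,S}^{\mathsf T}H_{j,S}$ are at least $1/\epsilon-1$. Scaling all powers by a large enough common factor always ensures this.

*Example (Very Strong Interference Model).* Consider
$$Y_1=\sqrt{\alpha_1}X_1+\sqrt{\beta_2}X_2+N_1,\qquad Y_2=\sqrt{\beta_1}X_1+\sqrt{\alpha_2}X_2+N_2,$$
$$Z=\sqrt{p_1}X_1+\sqrt{p_2}X_2+N.$$
Assume $\alpha_k>0$, $p_k\le\alpha_k^2/(1+\alpha_k)$, and Carleial's conditions [12] $\beta_1\ge\alpha_1(1+\alpha_2)$ and $\beta_2\ge\alpha_2(1+\alpha_1)$. This channel is in general not degraded. Its region is
$$R_1\le\gamma(\alpha_1)-\gamma\Big(\frac{p_1}{1+p_2}\Big),\qquad R_2\le\gamma(\alpha_2)-\gamma\Big(\frac{p_2}{1+p_1}\Big),$$
$$R_1+R_2\le\gamma(\alpha_1)+\gamma(\alpha_2)-\gamma(p_1+p_2).$$

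**Remark 1.** The converse in (b) only requires receiver $j(k)$ to decode $W_k$ given the other inputs and messages. Under the same condition on $p_k$, this pentagon is therefore also the capacity region of:

- the orthogonal model of [5];
- the two-way wiretap channel of [4] with non-adaptive encoders;
- the very strong interference channel with an external eavesdropper.

## V. Secrecy Capacity at All Powers

We now take scalar inputs, rescaled so that $Z=\sum_kX_k+N$ and transmitter $k$ has average power at most $p_k>0$. We consider two models.

- *Degraded:* $Y_j=\sqrt{t_j}\sum_kX_k+N_j$. Put $T_k=\min_jt_j$ for every $k$.
- *Separate bands:* $Y_j=(\sqrt{t_{j,k}}X_k+N_{j,k})_{k\in[K]}$. Put $T_k=\min_jt_{j,k}$.

For $K=2$, define
$$f_1(x,y)=\gamma(T_1x)-\gamma\Big(\frac{x}{1+y}\Big),\qquad f_2(x,y)=\gamma(T_2y)-\gamma\Big(\frac{y}{1+x}\Big).$$
Put $\Gamma_t(v)=\gamma(tv)-\gamma(v)$. The Gaussian sum rate is $g=\Gamma_{T_1}(x+y)$ in the degraded model, and $g=f_1(x,y)+\Gamma_{T_2}(y)$ with separate bands. For a random vector $V$, put
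$$\mathcal G_t(V)=\mathbb I(V;\sqrt tV+N)-\mathbb I(V;V+N).$$

**Lemma 2.** Let $T_1\ge100$, and let $X_1,X_2\in\mathbb R^n$ be independent with $\mathbb E|X_k|^2\le np_k$. There is a finitely supported random pair $(x',y')\ge0$ with $\mathbb Ex'\le p_1$ and $\mathbb Ey'\le p_2$ such that
$$F:=\mathbb I(X_1;\sqrt{T_1}X_1+N)-\mathbb I(X_1;Z)\le n\,\mathbb Ef_1(x',y')$$
and, for every $t\ge1$,
$$\mathcal G_t(X_2)\le n\,\mathbb E\Gamma_t(y'),\qquad\mathcal G_t(X_1+X_2)\le n\,\mathbb E\Gamma_t(x'+y').$$

The proof is in Appendix D.

**Theorem 4.** Let $K=2$ and $T_1,T_2\ge100$. In either model and for all powers, the secrecy capacity region is the closure of the set of $(R_1,R_2)\ge0$ satisfying
$$R_1\le\mathbb Ef_1(x,y),\qquad R_2\le\mathbb Ef_2(x,y),\qquad R_1+R_2\le\mathbb Eg(x,y)\tag{8}$$
for some finitely supported random pair $(x,y)\ge0$ with $\mathbb Ex\le p_1$ and $\mathbb Ey\le p_2$.

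*Proof.* For achievability, approximate the law of $(x,y)$ by a periodic schedule of positive powers, and apply Theorem 1 to one period. Eliminating $r_1,r_2$ from (3) gives the strict form of (8).

For the converse, (6) and (7) give $nR_1\le F+o(n)$. They also bound $n(R_1+R_2)-o(n)$ by $\mathcal G_{T_1}(X_1+X_2)$ in the degraded model, and by $F+\mathcal G_{T_2}(X_2)$ with separate bands. Lemma 2 thus provides a law with $R_1\le\mathbb Ef_1+o(1)$ and $R_1+R_2\le\mathbb Eg+o(1)$.

Put $m=\min\{\mathbb Ef_1,\mathbb Eg\}$. Since $f_2\ge0$ and $g\le f_1+f_2$, the point $R^*=(m,\mathbb Eg-m)$ satisfies (8). For $\mu_1\ge\mu_2\ge0$,
$$\mu\cdot R=(\mu_1-\mu_2)R_1+\mu_2(R_1+R_2)\le\mu\cdot R^*+o(1).$$
Exchanging the transmitters handles $\mu_2\ge\mu_1$. The claimed region is closed, convex and downward closed, so it contains $R$. ∎

**Remark 2.** The power variation cannot be omitted. The Hessian determinant of $f_1$ has the sign of
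$$(1+x+y)^2-(1/T_1+x)^2-(1+y)^2.$$
It is negative at $(p_1,p_2)$ when $2T_1p_1\big(T_1(1+p_2)-1\big)<1$, and $f_1<g$ there. Alternating between two nearby power pairs then achieves $R_1>f_1(p_1,p_2)$. In particular, the region of [3] is strictly suboptimal at such powers.

For the sum rate of a symmetric channel, no margin is needed.

**Theorem 5.** Consider separate bands with $K\ge2$, $T_k=T\ge1$ and $p_k=p$. For every $p>0$, the secrecy sum capacity is
$$\max_{q\ge p}\ \frac pq\big[K\gamma(Tq)-\gamma(Kq)\big].$$

The proof is in Appendix E. For $K=2$ and $T=1$, the capacity is linear in $p$ up to $p\approx1.53$, with slope about $0.149$. Constant-power Gaussian codes achieve only about $p^2/2$ for small $p$.

## Appendix A: Proof of Theorem 1

Give transmitter $k$ a uniform dummy message with $\lceil e^{nr_k}\rceil$ values. Draw all codewords i.i.d. $\mathcal N(0,(1-\eta)I)$, with $\eta>0$ small enough that (3) persists at the reduced power. Constraint (1) holds with probability tending to one. By the multiple-access coding theorem, every receiver decodes all indices with vanishing average error.

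Let $\imath_S=\log\big(p(Z^n\mid X_S^n)/p(Z^n)\big)$ under the Gaussian ensemble. The expected leakage is at most the expected divergence of the output law, given $W$ and the codebook, from $p(z^n)$. At most a fraction $e^{-nr_S}$ of the dummy tuples agree with the transmitted tuple exactly on $S$. Averaging over the unsent codewords by Jensen's inequality bounds the divergence by
$$\mathbb E\log\Big(1+\sum_{S\ne\emptyset}e^{\imath_S-nr_S}\Big)\le\frac1\theta\sum_{S\ne\emptyset}\mathbb Ee^{\theta(\imath_S-nr_S)},\qquad0<\theta\le1.$$
Each $\imath_S$ is a sum of $n$ i.i.d. quadratic polynomials in Gaussian variables, each with mean below $r_S$. The bound therefore decays exponentially for small $\theta$. Markov's inequality yields codebooks meeting all the requirements. ∎

## Appendix B: Proof of Lemma 1

Center the inputs, which preserves (1). Matrices act on each of the $n$ symbols, and the superscript $n$ is omitted. For a matrix $A$ acting on $X_S$, put
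$$V=AX_S+N,\qquad\Sigma=I+AA^{\mathsf T},\qquad\mathcal D(A)=\mathbb D\big(V\,\|\,\mathcal N(0,\Sigma)\big).$$
We first construct $\varepsilon'\in\mathbb R^K$ such that, whenever $H$ dominates $G_S$,
$$\mathcal D(G)-\mathcal D(G_{S^c})\le\varepsilon'_S\le\mathcal D(H).\tag{9}$$

*Interpolation:* For $\tau>0$, replace $X$ by $e^{-\tau}X+\sqrt{1-e^{-2\tau}}X^*$, with $X^*$ an independent standard Gaussian. Keep the name $X$, and define the relative scores
$$\xi=\nabla\log p_X(X)+X,\qquad\zeta_A=\nabla\log p_V(V)+\Sigma^{-1}V.$$
They are square integrable with mean zero, and the block $\xi_k$ depends only on $X_k$. De Bruijn's identity [13] states that
$$\mathcal D(A)=\int_0^\infty\mathcal J(A)\,d\tau,\qquad\mathcal J(A)=\mathbb E[\zeta_A^{\mathsf T}\Sigma\zeta_A].$$

Integration by parts gives $\mathbb E[\xi_S-X_S\mid V]=A^{\mathsf T}\nabla\log p_V(V)$ and $\mathbb E[N\mid V]=-\nabla\log p_V(V)$. Hence $\mathbb E[A\xi_S\mid V]=\Sigma\zeta_A$. Completing the square, every square-integrable function $\phi$ of $V$ satisfies
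$$\mathcal J(A)\ge2\langle\xi_S,A^{\mathsf T}\phi\rangle-\|\phi\|^2-\|A^{\mathsf T}\phi\|^2,\tag{10}$$
with equality at $\phi=\zeta_A$.

*Allocation:* Put $\zeta=\zeta_G$ and $v(S)=\|\mathbb E[\zeta\mid X_S]\|^2$. The orthogonal Hoeffding decomposition $\mathbb E[\zeta\mid X]=\sum_{U\ne\emptyset}z_U$ gives $v(S)=\sum_{U\subseteq S}\|z_U\|^2$. Therefore $u_k=\sum_{U\ni k}\|z_U\|^2/|U|$ satisfies
$$v(S)\le u_S\le v([K])-v(S^c).$$
Define
$$c_k=\langle\xi_k,G_{\{k\}}^{\mathsf T}\zeta\rangle,\qquad e_k=2c_k-\|G_{\{k\}}^{\mathsf T}\zeta\|^2-u_k.$$

*Eavesdropper:* Apply (10) to $G_{S^c}$ with $\phi=\mathbb E[\zeta\mid X_{S^c},N]$, which is a function of $G_{S^c}X_{S^c}+N$. Subtract the result from the equality case for $G$, and use $\|G_{S^c}^{\mathsf T}\phi\|\le\|G_{S^c}^{\mathsf T}\zeta\|$. This gives
$$\mathcal J(G)-\mathcal J(G_{S^c})\le2c_S-\|G_S^{\mathsf T}\zeta\|^2-\|\zeta-\phi\|^2\le e_S.$$
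The last step holds because $\|\zeta-\phi\|^2\ge\|\mathbb E[\zeta-\phi\mid X]\|^2=v([K])-v(S^c)$.

*Receiver:* Let $H$ dominate $G_S$, and put $Q=G_SH^+$, where $H^+$ is the pseudoinverse. Then
$$G_S=QH,\qquad\|Q\|_{\rm op}^2\le\frac\lambda{1+\lambda},\qquad QQ^{\mathsf T}\preceq\frac1\lambda G_SG_S^{\mathsf T}.$$
Write $V=HX_S+N'$ and couple the noises by $N=QN'+N''$, with $N''$ an independent Gaussian. Then $\chi=\mathbb E[\zeta\mid X_S,N']$ is a function of $V$. Taking $\phi=Q^{\mathsf T}\chi$ in (10) gives
$$\mathcal J(H)\ge2c_S-\|Q^{\mathsf T}\chi\|^2-\|G_S^{\mathsf T}\chi\|^2.$$

Split $\chi$ into the uncorrelated parts $\chi_0=\mathbb E[\zeta\mid X_S]$ and $\chi_1=\mathbb E\big[\zeta-\mathbb E[\zeta\mid X]\,\big|\,X_S,N'\big]$. The part $\chi_0$ contributes at most $v(S)+\|G_S^{\mathsf T}\mathbb E[\zeta\mid X]\|^2$ to the two squared norms. The part $\chi_1$ contributes at most
$$(1+1/\lambda)\|G_S^{\mathsf T}\chi_1\|^2\le\big\|G_S^{\mathsf T}(\zeta-\mathbb E[\zeta\mid X])\big\|^2,$$
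by (2) applied conditionally on $X$, followed by Jensen's inequality. The total is at most $v(S)+\|G_S^{\mathsf T}\zeta\|^2$. Hence $\mathcal J(H)\ge e_S$.

A large multiple of the identity dominates $G_{\{k\}}$, so each $e_k$ lies between two integrable functions of $\tau$. Thus $\varepsilon'_k=\int_0^\infty e_k\,d\tau$ satisfies (9).

*Unused Power:* Return to the original inputs. Let $E_k\succeq0$ be the slack in (1), and put $E_S=\operatorname{diag}(E_k)_{k\in S}$. Expanding the divergence gives
$$\mathbb I(X_S;AX_S+N)=n\mathsf C(A)-\mathcal D(A)-\tfrac n2\operatorname{tr}[\Phi(A)E_S],$$
where $\Phi(A)=A^{\mathsf T}\Sigma^{-1}A=I-(I+A^{\mathsf T}A)^{-1}$. Moreover,
$$\Phi(H)\succeq\Phi(G_S)\succeq G_S^{\mathsf T}(I+GG^{\mathsf T})^{-1}G_S,$$
and the second inequality also holds for $S^c$. Since $\mathbb I(X_S;Z)=\mathbb I(X;Z)-\mathbb I(X_{S^c};Z\mid X_S)$, the lemma follows from (9) with
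$$\varepsilon_k=\varepsilon'_k+\tfrac n2\operatorname{tr}\big[G_{\{k\}}^{\mathsf T}(I+GG^{\mathsf T})^{-1}G_{\{k\}}E_k\big].\qquad∎$$

## Appendix C: Scores in One Direction

Let $N_s$ be standard Brownian motion in $\mathbb R^n$, independent of the centered inputs. Let $\Pi$ denote conditional expectation given its path. Fix a unit vector $e$.

For $V=X+N_s$, let $\rho_V=-e\cdot\nabla\log p_V(V)$ and $J_V(s)=\|\rho_V\|^2$. De Bruijn's identity, summed over an orthonormal basis, reads
$$\mathbb I(X;X+N_{s_0})=\frac12\sum_e\int_{s_0}^\infty\Big(\frac1s-J_V(s)\Big)ds.\tag{11}$$

Let $V'=X+X'+N_{s'}$, with $X'$ independent and $s'\ge s$. Integration by parts gives
$$\mathbb E[\rho_V\mid V']=\rho_{V'},\qquad\mathbb E[e\cdot N_s\mid V']=s\rho_{V'},\qquad\langle\rho_V,e\cdot V\rangle=1.\tag{12}$$
Define
$$P_V(s)=\frac1{J_V(s)}-s,\qquad U_V=\frac{\rho_V}{J_V(s)}-e\cdot N_s.$$
Expanding with (12) gives
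$$\|U_V\|^2=\langle U_V,e\cdot X\rangle=\langle U_V,U_{V'}\rangle=P_V.\tag{13}$$
Let $x=\operatorname{Var}(e\cdot X)$. By Cauchy–Schwarz, $0\le P_V(s)\le x$, and $P_V(s)$ is nondecreasing in $s$. Since $e\cdot X$ is orthogonal to the range of $\Pi$, we also have
$$\|\Pi U_V\|^2\le P_V(x-P_V)/x,\tag{14}$$
where the right side is read as zero when $x=0$.

For $q\ge0$, put $\eta_V=(s+q)\rho_V-e\cdot V$. Then
$$J_V(s)=\frac1{s+q}+\frac{\|\eta_V\|^2-(x-q)}{(s+q)^2}.\tag{15}$$

**Lemma 3.** Let the $X_k$ be independent. Form $\eta_k$ from $X_k+N_{s_k}$ with parameter $q_k$, and $\eta$ from $Z=\sum_kX_k+N_s$ with parameter $\sum_kq_k$. If $s_k\le s$, $0<\theta_k\le1$ and $\sum_k\theta_ks_k\le s$, then
$$\|\eta\|^2\le\sum_k\|\eta_k\|^2/\theta_k.$$

*Proof.* By (12), $\eta=\mathbb E[\sum_k\eta_k\mid Z]$. Condition first on the inputs and $N_s$. After this conditioning, the terms $\eta_k-\Pi\eta_k$ are orthogonal to each other and to all functions of $N_s$. By (2), each $\Pi\eta_k$ contracts by a factor $\sqrt{s_k/s}$. Hence
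$$\|\eta\|^2\le\sum_k\|\eta_k-\Pi\eta_k\|^2+\Big(\sum_k\sqrt{s_k/s}\,\|\Pi\eta_k\|\Big)^2.$$
Cauchy–Schwarz with weights $\theta_k$ finishes the proof. ∎

## Appendix D: Proof of Lemma 2

Center the inputs, and put $T=T_1$ and $\nu=3/(2T)$. The subscripts $A,B,Z$ refer to $X_1+N_s$, $X_2+N_s$ and $X_1+X_2+N_s$. Choose an orthonormal eigenbasis of the Fisher information matrix of $X_1+N_\nu$. By (11), $F=\sum_eF_e$, where
$$2F_e=\int_{1/T}^\infty\Big(\frac1s-J_A\Big)ds-\int_1^\infty(J_B-J_Z)\,ds.$$

Fix $e$. Let $x,y$ be the variances of $e\cdot X_1$ and $e\cdot X_2$, and put $b=1+y$. We construct a nonnegative pair $(x',y')$, with at most two values and mean $(x,y)$, such that
$$F_e\le\mathbb Ef_1(x',y'),\qquad y'\ge P_B(1),\qquad x'+y'\ge P_Z(1).\tag{16}$$

This suffices. By (11) and the monotonicity of $P_B$, we have $\mathcal G_t(X_2)\le\sum_e\Gamma_t(P_B(1))$, and likewise for $X_1+X_2$. Since $\Gamma_t$ is nondecreasing, choosing $e$ uniformly gives the lemma.

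The constant pair $(x,y)$ satisfies (16) whenever $F_e\le f_1(x,y)$. This is the case if $x=0$, since $J_B\ge J_Z$.

*Case 1: $x\ge1/(T(T-1))$.* Put $a=1/T+x$ and $c=1+x+y$. The assumption says $a/T\le x$, which also gives $a^2+b^2\le c^2$. For $\tau\ge1$, set
$$s_1=\tau a-x,\qquad s_2=\tau b-y,\qquad s=\tau c-x-y.$$
Then $s_1,s_2\le s$ and $as_1+bs_2\le cs$, because these hold at $\tau=1$ and for the derivatives in $\tau$. Lemma 3 with $(q_1,q_2)=(x,y)$ yields
$$\|\eta\|^2/c\le\|\eta_1\|^2/a+\|\eta_2\|^2/b.$$
Integrating against $d\tau/\tau^2$ and using (15) gives $F_e\le f_1(x,y)$.

*Estimates for Small $x$:* From now on, $0<x<1/(T(T-1))$. Put $P=P_A(\nu)$ and $\delta=x-P$. We always have $J_A\ge1/(s+x)$. For $s\le\nu$,
$$J_A\ge\frac1{s+P}\ge\frac1{s+x}+\frac\delta{(s+x)^2}.$$
Also $\int_{1/T}^\nu(s+x)^{-2}ds=T/\big((1+Tx)(3+2Tx)\big)\ge(T-2)/3$. Therefore
$$\int_{1/T}^\infty\Big(\frac1s-J_A\Big)ds\le\log(1+Tx)-\frac{T-2}3\,\delta.\tag{17}$$

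Next take $U_A$ at noise level $\nu$, and $U_B,U_Z$ at a level $s\ge1$. By (13), $\Delta:=P_Z-P_B=\|U_Z-U_B\|^2$. Conditional independence given the noise shows that
$$\langle U_A,U_Z-U_B\rangle=P-\langle\Pi U_A,\Pi U_B\rangle,$$
$$\langle U_A-\Pi U_A,U_Z-U_B\rangle=P-\langle\Pi U_A,\Pi U_Z\rangle.$$

The choice of basis enters here. If $\mathbf J$ is the Fisher information matrix of $X_1+N_\nu$, then $\mathbb E[U_AN_\nu]=\nu(\mathbf Je/J_A-e)=0$. So $\Pi U_A$ has no constant or linear Hermite part, and (2) applies with the improved factor $\nu/s$. Also $\|\Pi U_A\|^2\le\delta$ by (14). Cauchy–Schwarz now gives
$$\sqrt{P\Delta}\ge P-\frac\nu s\sqrt\delta\,\min\{\|\Pi U_B\|,\|\Pi U_Z\|\}.\tag{18}$$

Put $\sigma=s+y$ and $\sigma'=s+P_B\le\sigma$, so that $J_B-J_Z=\Delta/(\sigma'(\sigma'+\Delta))$. For $z\ge0$,
$$\frac\Delta{\sigma'^2}\ge\frac{x-z}{\sigma^2}\quad\Longrightarrow\quad J_B-J_Z\ge\frac x{\sigma(\sigma+x)}-\frac z{\sigma^2}.\tag{19}$$
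This is trivial for $z\ge x$. Otherwise, substituting the lower bound for $\Delta$ gives at least $(x-z)/(\sigma(\sigma+x))$.

*Case 2: $Pb\ge27/(8T^2(T-6))$.* Write $\sigma/\sigma'=1+w$. By (14), $\|\Pi U_B\|^2\le\sigma'(\sigma-\sigma')/\sigma$. Multiplying (18) by $\sigma/\sigma'$ gives
$$\frac\sigma{\sigma'}\sqrt{P\Delta}\ge P(1+w)-\frac\nu s\sqrt{\delta\sigma w}\ge P-\frac{\nu^2\delta\sigma}{4s^2P}.$$
Hence (19) applies with $z=\delta+\nu^2\delta\sigma/(2s^2P)$. Integrating over $s\ge1$ and using (17),
$$2F_e\le2f_1(x,y)-\delta\Big[\frac{T-2}3-1-\frac{\nu^2}{2Pb}\Big]\le2f_1(x,y).$$

*Case 3: $Pb<27/(8T^2(T-6))$.* Define
$$\omega=\min\{y-P_B(1),\ x+y-P_Z(1),\ y/4\}.$$
By (14) and monotonicity, the minimum in (18) is at most $\sqrt\omega$. Hence (19) applies with $z=\delta+2\nu\sqrt{\delta\omega}/s$.

For any $M\ge b$, integrate (19) over $s\ge M-y$, and use $J_B\ge J_Z$ elsewhere. Cauchy–Schwarz gives $\int_{M-y}^\infty ds/(s\sigma^2)\le(3M^3)^{-1/2}$. With $\ell=\log(1+Tx)-\log(1+x/M)$, we obtain
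$$2F_e\le\ell-\frac{T-5}3\delta+2\nu\sqrt{\frac{\delta\omega}{3M^3}}\le\ell-\frac\delta3+\frac{9\omega}{4T^2(T-6)M^3}.\tag{20}$$

We now spend the power $\omega$ on bursts. Set
$$d=0.99\,\omega,\qquad M=\max\Big\{b,\sqrt{\frac{2d}{9T^2x}}\Big\},\qquad u=\frac2{3T^2M},\qquad m=\frac d{3M}.$$
Then $x_0:=x-mu\ge0$, and $x_0=0$ unless $M=b$. Let
$$(x',y')=\begin{cases}(x_0+u,\ y-d+3M)&\text{with probability }m,\\(x_0,\ y-d)&\text{otherwise.}\end{cases}$$
Its mean is $(x,y)$. Since $d+mu\le\omega$, the last two conditions of (16) hold.

Taylor's theorem gives
$$\mathbb E\log(1+Tx')\ge\log(1+Tx)-\frac{T^2mu^2}2=\log(1+Tx)-\frac{mu}{3M}.$$
Since $d\le b/4$,
$$\mathbb E\frac{x'}{1+y'}\le\frac{x_0}{b-d}+\frac{mu}{3M}\le\frac xM-\frac{2mu}{3M}+\kappa,\qquad\kappa=\frac{4x_0d}{3M^2}.$$
Either $\kappa=0$ or $M=b$. Using $x_0\le P+\delta$ and the assumption of this case,
$$\kappa\le\frac\delta3+\frac{9d}{2T^2(T-6)M^3}.$$

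Bound $\log(1+x'/(1+y'))$ by the tangent to $\log(1+\cdot)$ at $x/M$, whose slope lies in $[1-x,1]$. Since $mu/(3M)=2d/(27T^2M^3)$, we get
$$2\,\mathbb Ef_1(x',y')\ge\ell-\frac\delta3+\frac d{T^2M^3}\Big[\frac{2(1-2x)}{27}-\frac9{2(T-6)}\Big].$$
For $T\ge100$, the bracket exceeds $0.026$. The last term of (20) is at most $0.025\,d/(T^2M^3)$. This proves (16). ∎

## Appendix E: Proof of Theorem 5

Put $h(q)=K\gamma(Tq)-\gamma(Kq)$, which is positive and increasing for $q>0$.

*Achievability:* At power $q$, concavity of $\gamma$ gives $L(S)\le|S|\gamma(Kq)/K$. Theorem 1 with $r_k$ slightly above $\gamma(Kq)/K$ achieves sum rates approaching $h(q)$. All transmitters use this code during a common fraction $p/q$ of the time.

*Converse:* Let $q$ maximize $h(q)/q$ over $q\ge p$. Then $h(q)\ge qh'(q)$, with equality if $q>p$. Put $\psi(z)=\log(1+z)-z/(1+z)$. These conditions give
$$K\psi(Tq)\ge\psi(Kq),\qquad h(q)+h'(q)(p-q)=\frac pq\,h(q).\tag{21}$$

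By (6) and (7),
$$nR_{[K]}\le\sum_k\mathbb I(X_k;\sqrt TX_k+N)-\mathbb I(X;Z)+o(n).$$
Expand the right side by (11) and (15), with all $q_k=q$. The terms without $\eta$ sum to at most $n[h(q)+h'(q)(p-q)]$. It therefore suffices to show, in each direction, that
$$\int_1^\infty\frac{\|\eta(s)\|^2}{(s+Kq)^2}\,ds\le\sum_k\int_{1/T}^\infty\frac{\|\eta_k(\nu)\|^2}{(\nu+q)^2}\,d\nu.\tag{22}$$

Define $\nu_0(s)$ by $K\psi(q/\nu_0)=\psi(Kq/s)$, and put $\nu(s)=\min\{s,\nu_0(s)\}$. This map is increasing, it satisfies $s/K\le\nu(s)\le s$, and $\nu(1)\ge1/T$ by (21). Lemma 3 with $\theta_k=s/(K\nu)$ gives
$$\|\eta(s)\|^2\le\frac{K\nu}s\sum_k\|\eta_k(\nu)\|^2.$$
Thus (22) follows by a change of variables, provided that almost everywhere
$$\frac K{s(s+Kq)^2}\le\frac{\nu'(s)}{\nu(\nu+q)^2}.\tag{23}$$

Where $\nu=\nu_0$, differentiating its definition gives equality in (23). Elsewhere $\nu=s$, and $z=q/s$ satisfies $K\psi(z)>\psi(Kz)$. The function $K\psi(z)-\psi(Kz)$ vanishes at zero and decreases on $[0,1/\sqrt K]$, so $z>1/\sqrt K$. Hence $K(1+z)^2\le(1+Kz)^2$, which is (23). ∎
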